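\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mn}{\mathcal{M}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dtv}{d_{\mathrm{tv}}}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sk}{Sk}

\begin{document}

\title[Doubly stochastic matrices and independent exponentials]{Sharp Approximation of Uniform Doubly Stochastic Matrices by Independent Exponentials}
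\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary set of entries of a uniform $n\times n$ doubly stochastic matrix, we find the asymptotic total variation distance between the rescaled entries and independent exponentials. For one entry it is $\kappa/n+O(n^{-2})$ with an explicit $\kappa$. For a $k\times k$ block it tends to zero if and only if $k=o(n^{2/3})$, and we compute its limit in the critical window. We also show that the entire matrix is at distance $(1+o(1))/(\sqrt{2\pi}\,n)$ from the Sinkhorn scaling of a matrix of independent exponentials. As applications we determine the asymptotics of the largest entry, the second singular value and the second eigenvalue.
\end{abstract}
\vspace{1cm}

Let $X$ be chosen uniformly from the Birkhoff polytope $\mn$ of $n\times n$ doubly stochastic matrices, and let $Y$ be an $n\times n$ matrix of independent mean one exponentials. Chatterjee, Diaconis and Sly~\cite{CDS} showed that $nX$ resembles $Y$ in many ways. Their main theorem is that $\dtv(nX_{11},Y_{11})=O(n^{-1/2+\epsilon})$ for every $\epsilon>0$. They also proved that $k\times k$ blocks of the two matrices are asymptotically indistinguishable when $k=O(\sqrt n/\log n)$. In this paper we determine exactly how far the resemblance goes. Our first result gives the true rate for one entry.

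\begin{maintheorem}\label{t:one}
As $n\to\infty$,
\[
\dtv(nX_{11},Y_{11})=\frac{\kappa}{n}+O(n^{-2}),
\]
where $\kappa=2(\sqrt2-1)\ee^{-2+\sqrt2}+2(\sqrt2+1)\ee^{-2-\sqrt2}\approx0.620$.
\end{maintheorem}

This is a special case of a theorem about an arbitrary set $S\subseteq[n]^2$ of cells. Write $X_S=(X_e)_{e\in S}$. A \emph{line} is one of the $2n$ rows and columns. For a line $v$ let $d_v=|S\cap v|$ and $R_v=\sum_{e\in S\cap v}Y_e$, and put
\[
\Delta=\Delta(S)=\frac1n\Big(\sum_vd_v^2\Big)^{1/2},\qquad
Q_S=\frac12\sum_v\big[(R_v-d_v)^2-2R_v+d_v\big].
\]

\begin{maintheorem}\label{t:sets}
There are absolute constants $c,C>0$ such that for all $n\geq2$ and all $S\subseteq[n]^2$,
\[
c\min\{1,\Delta\}\leq\dtv(nX_S,Y_S)\leq C\min\{1,\Delta\}
\]
and
\[
\Big|\dtv(nX_S,Y_S)-\frac{E|Q_S|}{2n}\Big|\leq C\Delta^2 .
\]
\end{maintheorem}

Thus the distance tends to zero if and only if $\sum_vd_v^2=o(n^2)$. For a $k\times l$ block this reads $kl(k+l)=o(n^2)$. A set spread evenly over the lines may have $o(n^{3/2})$ cells, and no set can do better. When $\Delta$ does not tend to zero the distance has a Gaussian description. Let $\mathsf D(S)$ be the total variation distance between $\bigotimes_vN(0,1-d_v/n)$ and the standard Gaussian measure on $\R^{2n}$.

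\begin{maintheorem}\label{t:window}
As $n\to\infty$,
\[
\max_{S\subseteq[n]^2}\big|\dtv(nX_S,Y_S)-\mathsf D(S)\big|\to0 .
\]
In particular, if $S$ is a $k\times k$ block and $k/n^{2/3}\to\lambda\in[0,\infty]$, then
\[
\dtv(nX_S,Y_S)\to P\big(|N(0,1)|\leq\tfrac12\lambda^{3/2}\big).
\]
\end{maintheorem}

Together, Theorems~\ref{t:sets} and~\ref{t:window} give the distance up to a factor $1+o(1)$ for every sequence of sets.

Large sets of entries are therefore far from independent, and one may ask for a description of the whole matrix. By Sinkhorn's theorem~\cite{Sink}, exactly one doubly stochastic matrix can be obtained from $Y$ by multiplying its rows and columns by positive numbers. We denote it by $\Sk(Y)$. This normalization turns out to account for essentially all of the dependence in $X$.

\begin{maintheorem}\label{t:whole}
As $n\to\infty$,
\[
\dtv\big(X,\Sk(Y)\big)=\frac{1+o(1)}{\sqrt{2\pi}\;n}.
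\]
\end{maintheorem}

So alternately normalizing the rows and columns of $Y$ is an asymptotically exact way to sample from $\mn$. Finally we turn to extreme values. It was shown in~\cite{CDS} that $\max nX_{ij}\leq(2+\epsilon)\log n$ with high probability. Let $s_2(X)$ be the second largest singular value of $X$, and $\lambda_2(X)$ an eigenvalue of second largest modulus.

\begin{maintheorem}\label{t:extreme}
For every real $x$,
\[
P\Big(\max_{i,j}nX_{ij}\leq2\log n+x\Big)\to\exp(-\ee^{-x}).
\]
Moreover $\sqrt n\,s_2(X)\to2$ and $\sqrt n\,|\lambda_2(X)|\to1$ in probability.
\end{maintheorem}

Section~\ref{s:back} reviews earlier work. In Section~\ref{s:fourier} we write the density of $nX_S$ as a Fourier integral, and control its absolute value by a mixture of Gaussian measures. Section~\ref{s:marginal} expands this density in Laguerre polynomials and proves Theorems~\ref{t:one}--\ref{t:window}. In Section~\ref{s:whole} we show that the density of $\Sk(Y)$ is nearly constant on most of $\mn$, which gives Theorem~\ref{t:whole}. Theorem~\ref{t:extreme} is proved in Section~\ref{s:extreme}.

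\section{Background}\label{s:back}

We discuss the four lines of work closest to ours and indicate what we take from them.

\subsection{Transference}
The method of~\cite{CDS} is to show that an event is at most $n^{O(n)}$ times more likely for $nX$ than for $Y$, and then to combine concentration with exchangeability. Nguyen~\cite{Ng} built on it to prove the circular law for $\sqrt n(X-EX)$. Lyu and Mukherjee~\cite{LM} developed it into a general theory of matrices conditioned on their margins. They identified the limiting law of an entry for non-constant margins and general base measures, a generality we do not attempt. For the entries of $X$, a loss of $n^{O(n)}$ has to be paid for by Hoeffding's inequality for $n^2$ variables, so this argument does not reach errors below $n^{-1/2}$.

\subsection{Simplices and orthogonal matrices}
With a single constraint the picture is classical. Diaconis and Freedman~\cite{DF87,DF88} showed that $k$ rescaled coordinates of a uniform point of the $n$-simplex are at distance of order $k/n$ from independent exponentials, and found a Gaussian limit when $k/n$ converges. Theorems~\ref{t:sets} and~\ref{t:window} say that the $2n$ constraints defining $\mn$ act like $2n$ separate constraints of that kind. For Haar orthogonal matrices, a $k\times l$ block is close to Gaussian exactly when $kl=o(n)$; see~\cite{Jiang,JM,Stewart}. The threshold for square blocks is thus $n^{1/2}$ there and $n^{2/3}$ here.

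\subsection{Volumes of polytopes}
Canfield and McKay~\cite{CM} proved that the projection of $\mn$ onto its upper left $(n-1)\times(n-1)$ block has volume
\begin{equation}\label{e:CM}
(2\pi)^{1/2-n}n^{-n(n-1)}\exp\big(n^2+\tfrac13+o(1)\big).
\end{equation}
The Fourier integral of Section~\ref{s:fourier}, and the role of its cubic and quartic terms, come from this circle of ideas and from Barvinok and Hartigan~\cite{BH}. We need the integral for many systems of linear forms at once, and for this we write its absolute value as a Gaussian mixture. That device has been used for gradient fields~\cite{BS} and for sections of convex bodies~\cite{ENT}.

\subsection{Scaling of random matrices}
Cappellini, Sommers, Bruzda and \.Zyczkowski~\cite{CSBZ} studied Sinkhorn scaling as a means of sampling from $\mn$. They derived an integral formula for the density of the output, which contains our Lemma~\ref{l:skdensity}. They also found a Dirichlet input for which this density is flat to second order at the centre of $\mn$. What we add is an estimate of the density at typical points. The scaling of exponential matrices appears as well in~\cite{BSY}, in connection with counting magic squares. Concentration of the scaling factors of random matrices is studied in~\cite{Landa,DLP}; we prove the simple case that we need.

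\section{A Fourier Formula for the Marginals}\label{s:fourier}

Throughout, $\xi=nX$ and $n$ is large unless stated otherwise. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_{\hs}$ for the Hilbert--Schmidt norm and $\|\cdot\|_p$ for $L^p$ norms. We use Whittle's inequalities~\cite{Wh}: if $x$ has independent centred coordinates with bounded $2p$-th moments, $p\geq2$, then
\[
\|a\cdot x\|_p\leq C|a|,\qquad\|x\cdot Ax-E\,x\cdot Ax\|_p\leq C\|A\|_{\hs}.
\]

\subsection{Gaussian mixtures}

\begin{lemma}\label{l:det}
Let $a_1,\dots,a_m\in\R^N$ satisfy $\sum a_ka_k^T=I$ and $|a_k|^2\leq K/N$. Let $W=\sum g_k^2a_ka_k^T$ with $g_k$ independent standard normals. For $p\geq1$ and $N\geq N_0(K,p)$, the variables
\[
(\det W)^{-1},\qquad\|W^{-1}\|,\qquad\|W-I\|_{\hs},\qquad\tr(W-I)
\]
have $L^p$ norms at most $C(K,p)$. Moreover, for $0<x<1$,
\begin{equation}\label{e:lmin}
P(\lambda_{\min}(W)\leq x)\leq N(x\ee^{1-x})^{N/(2K)}.
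\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=K/N$. Since $\sum|a_k|^2=N$, both $\|W-I\|_{\hs}$ and $\tr(W-I)$ have second moment $2\sum|a_k|^4\leq2K$. Their higher moments are bounded by Gaussian hypercontractivity.

Tropp's inequality~\cite[Theorem 3.6]{Tr} states that
\[
P\Big(\lambda_{\max}\Big(\sum A_k\Big)\geq s\Big)\leq\ee^{-ts}\tr\exp\Big(\sum\log E\ee^{tA_k}\Big)
\]
for independent symmetric matrices $A_k$ and $t>0$. For $A_k=-g_k^2a_ka_k^T/\ell$, concavity of the logarithm gives
\[
\log E\ee^{tA_k}=-\frac{\log(1+2t|a_k|^2/\ell)}{2|a_k|^2}\,a_ka_k^T\preceq-\frac{\log(1+2t)}{2\ell}\,a_ka_k^T.
\]
Taking $s=-x/\ell$ and $1+2t=1/x$ yields~\eqref{e:lmin}, and hence the bound on $\|W^{-1}\|$.

It remains to treat the determinant. The Cauchy--Binet formula and the arithmetic--geometric mean inequality give Ball's bound~\cite{Ball}, $\det W\geq\prod|g_k|^{2|a_k|^2}$. So when $8p\ell\leq1$, Jensen's inequality gives
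\[
E(\det W)^{-2p}\leq\big(E|g_1|^{-1/2}\big)^{8pN}.
\]
By~\eqref{e:lmin} and Cauchy--Schwarz we can therefore fix $\epsilon=\epsilon(K,p)\in(0,1)$ such that $E[(\det W)^{-p};\lambda_{\min}(W)\leq\epsilon]\leq1$.

Let $h$ equal $\log$ on $[\epsilon,\infty)$ and its tangent line on $[0,\epsilon]$, and set $\Psi(g)=\tr h(W)$. Then $\Psi=\log\det W$ when $\lambda_{\min}(W)>\epsilon$. As $0<h'\leq1/\epsilon$ and $xh'(x)\leq1$,
\[
|\nabla\Psi|^2=4\sum_kg_k^2\big(a_k\cdot h'(W)a_k\big)^2\leq\frac{4\ell}{\epsilon}\tr\big(Wh'(W)\big)\leq\frac{4K}\epsilon .
\]
Also $h(x)\geq(x-1)-(x-1)^2/(2\epsilon^2)$, so $E\Psi\geq-K/\epsilon^2$. Gaussian concentration now gives $E\ee^{-p\Psi}\leq\exp(pK/\epsilon^2+2p^2K/\epsilon)$.
\end{proof}

From now on $d\theta$ denotes Lebesgue measure on an $N$-dimensional Euclidean space multiplied by $(2\pi)^{-N/2}$.

\begin{lemma}\label{l:mix}
Let $a_1,\dots,a_m\in\R^N$ satisfy $|a_k|^2\leq K/N$ and $\Lambda:=\sum a_ka_k^T\succeq I/K$. Define
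\[
\varrho(d\theta)=(\det\Lambda)^{1/2}\prod_k\big(1+(a_k\cdot\theta)^2\big)^{-1/2}d\theta .
\]
\begin{enumerate}[(a)]
\item For $p\geq1$ and $N\geq N_0(K,p)$, every vector $a$ and symmetric matrix $A$,
\begin{gather*}
\varrho(\R^N)\leq C,\qquad\|a\cdot\theta\|_{L^p(\varrho)}\leq C|a|,\\
\|\theta\cdot A\theta\|_{L^p(\varrho)}\leq C\big(|\tr A\Lambda^{-1}|+\|A\|_{\hs}\big),
\end{gather*}
where $C=C(K,p)$.
\item If $N\to\infty$ with $K$ fixed, then sets whose $N(0,\Lambda^{-1})$-measure tends to zero have $\varrho$-measure tending to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
After a linear change of variables, which replaces $K$ by $K^2$, we may assume $\Lambda=I$. Since $(1+u^2)^{-1/2}=E\ee^{-g_1^2u^2/2}$,
\[
\varrho=E\big[(\det W)^{-1/2}N(0,W^{-1})\big].
\]
Under $N(0,W^{-1})$ the variable $a\cdot\theta$ has $L^p$ norm at most $C\|W^{-1}\|^{1/2}|a|$. The variable $\theta\cdot A\theta$ has centred $L^p$ norm at most $C\|W^{-1}\|\|A\|_{\hs}$, and its mean is at most
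\[
|\tr A|+\|A\|_{\hs}\|W^{-1}\|\|W-I\|_{\hs}
\]
in absolute value. Now (a) follows from Lemma~\ref{l:det} and H\"older's inequality.

For (b), let $\gamma=N(0,I)$ and let $\mathcal A_t$ be the event that $W\succeq\frac34I$, $|\tr(W-I)|\leq t$ and $\|W-I\|_{\hs}\leq t$. On $\mathcal A_t$, Cauchy--Schwarz and the inequality $\log(1+x)\geq x-x^2$ for $x\geq-\frac12$ give
\[
\int_B\ee^{-\theta\cdot W\theta/2}d\theta\leq\gamma(B)^{1/2}\det(2W-I)^{-1/4}\leq C_t\gamma(B)^{1/2}.
\]
Hence $\varrho(B)\leq C_t\gamma(B)^{1/2}+CP(\mathcal A_t^c)^{1/2}$. Let $N\to\infty$ and then $t\to\infty$.
\end{proof}

\subsection{The density of a set of entries}
Let $\cT\subset\R^{n\times n}$ be the $(2n-1)$-dimensional space of matrices $\theta_{ij}=s_i+t_j$, and let $\Pi$ be the orthogonal projection onto it. With $\one$ the all-ones array, $n\mn=\{x\geq0:\Pi x=\one\}$. For cells $e,e'$,
\[
\Pi_{ee'}=\frac{\#\{\text{lines containing $e$ and $e'$}\}}{n}-\frac1{n^2}.
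\]
In particular $\Pi_{ee}\leq2/n$ and $\sum_{e'}|\Pi_{ee'}|\leq3$.

Given $S$, define the symmetric operator $M$ on $\cT$ by $\theta\cdot M\theta'=\sum_{e\in S}\theta_e\theta'_e$. It has the same nonzero eigenvalues as $\Pi_S=(\Pi_{ee'})_{e,e'\in S}$. From $2|S|=\sum d_v$ and the formula for $\Pi$ we get
\begin{equation}\label{e:size}
|S|\leq n^2\Delta^2,\qquad|S|\leq n^{3/2}\Delta,\qquad\|M\|_{\hs}^2\leq3\Delta^2,
\end{equation}
and
\begin{equation}\label{e:op}
\|M\|\leq\frac1n\Big(\max_{\text{rows}}d_v+\max_{\text{columns}}d_v\Big)\leq2\Delta .
\end{equation}

The characteristic function of $Y_{11}-1$ is $\phi(u)=\ee^{-\ii u}/(1-\ii u)$. It satisfies $|\phi(u)|=(1+u^2)^{-1/2}$ and
\begin{equation}\label{e:logphi}
\log\phi(u)=-\tfrac12u^2-\tfrac\ii3u^3+\tfrac14u^4+O(|u|^5).
\end{equation}
For $\theta\in\cT$ put $\Phi(\theta)=\prod_e\phi(\theta_e)$, the product being over all cells. Let $\gamma$ be the standard Gaussian measure on $\cT$. Lemma~\ref{l:mix} applies to the forms $\theta\mapsto\theta_e$, with $\Lambda=I$ and $\varrho=|\Phi|\,d\theta$, and we reserve the symbol $\varrho$ for this measure. Set
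\[
Z=\int_\cT\Phi\,d\theta,\qquad\br{F}=\frac1Z\int_\cT F\Phi\,d\theta,\qquad\cC(\theta)=\frac13\sum_e\theta_e^3 .
\]
The number $Z$ is real because $\Phi(-\theta)=\overline{\Phi(\theta)}$. We write $o_P(1)$ for a quantity tending to zero in probability.

\begin{lemma}\label{l:Z}
Under $\gamma$,
\begin{equation}\label{e:Phi}
\Phi(\theta)=\exp\big(-\tfrac12|\theta|^2+3-\ii\cC(\theta)+o_P(1)\big).
\end{equation}
Moreover $Z=E_\gamma\ee^{3-\ii\cC}+o(1)\to\ee^{1/3}$.
\end{lemma}

\begin{proof}
The sum $\frac14\sum\theta_e^4$ has mean tending to $3$ and variance at most $Cn^{-2}\sum\Pi_{ee'}^2=O(1/n)$. Also $E_\gamma\sum|\theta_e|^5\to0$. This gives~\eqref{e:Phi}, and then Lemma~\ref{l:mix}(b) gives $Z=E_\gamma\ee^{3-\ii\cC}+o(1)$.

Write $\theta_{ij}=g_0/n+s_i+t_j$, where $s_i=(g_i-\bar g)/\sqrt n$, $t_j=(g_j'-\bar g')/\sqrt n$, the $g$'s are independent standard normals and bars denote averages. Then
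\begin{align*}
3\cC&=n\sum s_i^3+n\sum t_j^3+3g_0(|s|^2+|t|^2)+g_0^3/n\\
&=n^{-1/2}\sum(g_i^3-3g_i)+n^{-1/2}\sum(g_j'^3-3g_j')+6g_0+o_P(1).
\end{align*}
This converges in law to $N(0,48)$, so $E_\gamma\ee^{-\ii\cC}\to\ee^{-8/3}$.
\end{proof}

In particular $|\br F|\leq C\int|F|\,d\varrho$. By Lemma~\ref{l:mix}(a) and H\"older's inequality, for fixed $k$,
\begin{equation}\label{e:crude}
\int|\theta_{e_1}\cdots\theta_{e_k}|\,d\varrho=O(n^{-k/2}).
\end{equation}

\begin{lemma}\label{l:density}
Fix $L>1$ and suppose $\|M\|\leq1-1/L$. For $n\geq n_0(L)$, the law of $\xi_S$ has density
\begin{equation}\label{e:f}
f_S(x)=\frac1Z\int_\cT\prod_{e\in S}\ee^{\ii\theta_e(x_e-1)}\prod_{e\notin S}\phi(\theta_e)\,d\theta
\end{equation}
with respect to the law of $Y_S$, and $f_S\leq C_L\det(I-M)^{-1/2}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:mix}(a) to the forms $\theta_e$, $e\notin S$, for which $\Lambda=I-M$. It shows that the integral converges absolutely and obeys the stated bound.

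The Lebesgue density of $\xi_S$ at $x\geq0$ is proportional to the volume of the slice $\{y\in[0,\infty)^{S^c}:\Pi(x,y)=\one\}$. On this slice $\sum y_e=n^2-\sum x_e$. So the volume is proportional to $\ee^{-\sum x_e}$ times the density of $\Pi(0,Y_{S^c}-\one)$ at the point $-\Pi(x-\one,0)$. Fourier inversion gives~\eqref{e:f} up to a constant factor, and integrating over $x$ shows that the factor is $1$.
\end{proof}

The Laguerre polynomials $L_0=1$, $L_1=1-x$, $L_2=1-2x+x^2/2,\dots$ form an orthonormal basis for the exponential law. They satisfy $\int_0^\infty L_k(x)\ee^{-px}dx=(p-1)^k/p^{k+1}$. Hence, for $S$ as in Lemma~\ref{l:density},
\begin{equation}\label{e:laguerre}
E\prod_{e\in S}L_{k_e}(\xi_e)=\Big\langle\prod_{e\in S}z_e^{k_e}\Big\rangle,\qquad z_e=\frac{-\ii\theta_e}{1-\ii\theta_e}.
\end{equation}
These numbers are the Laguerre coefficients of $f_S$.

\section{Marginals of Arbitrary Sets of Entries}\label{s:marginal}

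In this section $\|\cdot\|_2$ refers to the law of $Y_S$. The $L^2$ norm of $f_S$ is an integral over $\cT\times\cT$. We apply Lemma~\ref{l:mix} there to the forms $\theta_e$ and $\theta_e'$ for $e\notin S$, and $\theta_e-\theta_e'$ for $e\in S$. They give
\[
\Lambda=\begin{pmatrix}I&-M\\-M&I\end{pmatrix},\qquad\det\Lambda=\det(I-M^2).
\]
Call the resulting measure $\varrho_S$. If $\Delta$ is bounded and $\|M\|$ is bounded away from $1$, then the lemma applies and $\det\Lambda$ is bounded below.

\subsection{Small distances}

\begin{lemma}\label{l:low}
For all cells $e,e',e''$, not necessarily distinct,
\[
\br{z_e}=0,\qquad\br{z_ez_{e'}}=-\Pi_{ee'}+O(n^{-2}),\qquad\br{z_ez_{e'}z_{e''}}=O(n^{-2}).
\]
If no two of the three cells lie in a common line, the last quantity is $O(n^{-3})$.
\end{lemma}

\begin{proof}
The first claim is $E\xi_e=1$. Put $y_e=\theta_e^2/(1-\ii\theta_e)$. Then
\[
z_e=-\ii\theta_e+y_e,\qquad|y_e|\leq\theta_e^2,\qquad|y_e-\theta_e^2|\leq|\theta_e|^3,
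\]
and $(\log\phi)'(\theta_e)=-\theta_e-\ii y_e$. Let $\partial_e$ be the derivative along the $e$-th column of $\Pi$, so that $\partial_e\theta_{e'}=\Pi_{ee'}$. For a polynomial $F$, integration by parts gives
\[
\br{\theta_eF}=\br{\partial_eF}-\ii\sum_h\Pi_{eh}\br{y_hF},
\]
where $h$ runs over all cells. We apply this three times, using~\eqref{e:crude} and $\sum_h|\Pi_{eh}|\leq3$.

With $F=1$ we get $\br{\theta_e}=O(1/n)$. With $F=\theta_{e'}\theta_{e''}$ we then get $\br{\theta_e\theta_{e'}\theta_{e''}}=O(n^{-2})$. It follows that $\br{y_h\theta_{e'}}=O(n^{-2})$, and so $F=\theta_{e'}$ gives $\br{\theta_e\theta_{e'}}=\Pi_{ee'}+O(n^{-2})$. Substituting $z=-\ii\theta+y$ proves the displayed estimates.

Suppose now that no two of the cells share a line. The sum of $EL_1(\xi_e)L_1(\xi_{e'})L_1(\xi_h)$ over the cells $h$ in the row of $e''$ is zero. By exchangeability $n-2$ of its terms equal $\br{z_ez_{e'}z_{e''}}$, and the other two are $O(n^{-2})$.
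\end{proof}

\begin{proposition}\label{p:small}
If $\Delta\leq\frac14$ and $n\geq n_0$, then $\|f_S(Y_S)-1+Q_S/n\|_2\leq C\Delta^2$.
\end{proposition}

\begin{proof}
By~\eqref{e:op}, $\|M\|\leq\frac12$. Let $f^{(k)}$ be the part of the Laguerre expansion of $f_S$ of total degree $k$. Then $f^{(0)}=1$ and $f^{(1)}=0$. Expanding the squares in the definition of $Q_S$ gives
\begin{equation}\label{e:Q}
Q_S=2\sum_{e\in S}L_2(Y_e)+\sum_v\sum_{\{e,e'\}\subseteq S\cap v}L_1(Y_e)L_1(Y_{e'}),
\end{equation}
where the pairs consist of distinct cells. By Lemma~\ref{l:low} every coefficient of $f^{(2)}+Q_S/n$ is $O(n^{-2})$. So the norm of this function is at most $C|S|/n^2\leq C\Delta^2$. At most $3|S|\sum d_v^2$ triples of cells of $S$ have two members in a common line, whence
\[
\|f^{(3)}\|_2^2\leq C\Big(n^{-4}|S|\sum d_v^2+n^{-6}|S|^3\Big)\leq C\Delta^4.
\]

We bound all the remaining degrees together. For $(\theta,\theta')\in\cT^2$ put $u_e=z_e(\theta)\overline{z_e(\theta')}$ and
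\[
\cK=\prod_{e\in S}\frac{\phi(\theta_e-\theta_e')}{\phi(\theta_e)\overline{\phi(\theta_e')}}=\prod_{e\in S}\frac1{1-u_e}.
\]
Let $\cK_k$ be the coefficient of $t^k$ in $\prod_S(1-tu_e)^{-1}$. By~\eqref{e:f} and~\eqref{e:laguerre}, integrating $\cK$ against $Z^{-2}\Phi(\theta)\overline{\Phi(\theta')}\,d\theta\,d\theta'$ gives $\|f_S\|_2^2$, and integrating $\cK_k$ gives $\|f^{(k)}\|_2^2$.

Set $\eta=|\sum_Su_e|+(\sum_S|u_e|^2)^{1/2}$. For complex $|t|\leq1/(2\eta)$ we have $|\sum_S\log(1-tu_e)|\leq1$, so Cauchy's estimate gives $|\cK_k|\leq\ee(2\eta)^k$. Treating $\eta\leq\frac14$ and $\eta>\frac14$ separately, we obtain
\[
\Big|\cK-\sum_{k\leq3}\cK_k\Big|\leq C\eta^4(1+|\cK|).
\]
The measure $|\cK|\,\varrho\otimes\varrho$ equals $\det(I-M^2)^{-1/2}\varrho_S$. Therefore
\begin{equation}\label{e:high}
\sum_{k\geq4}\|f^{(k)}\|_2^2\leq C\int\eta^4\,d(\varrho\otimes\varrho)+C\int\eta^4\,d\varrho_S .
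\end{equation}
Next,
\[
\eta\leq|\theta\cdot M\theta'|+\sum_{e\in S}|\theta_e\theta_e'|(|\theta_e|+|\theta_e'|)+\Big(\sum_{e\in S}\theta_e^2\theta_e'^2\Big)^{1/2}.
\]
Lemma~\ref{l:mix}(a) applies to both measures in~\eqref{e:high}. For the quadratic form $\theta\cdot M\theta'$, the trace appearing in that lemma is $0$ for the first measure and $\tr M^2(I-M^2)^{-1}=O(\Delta^2)$ for the second. So under either measure the three terms have $L^4$ norms
\[
O(\Delta),\qquad O(|S|n^{-3/2}),\qquad O(|S|^{1/2}/n).
\]
All are $O(\Delta)$ by~\eqref{e:size}, and~\eqref{e:high} is $O(\Delta^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sets}]
Assume $S\neq\emptyset$. By~\eqref{e:Q}, $EQ_S^2=\frac12\sum d_v(d_v+3)$, which lies between $\frac12n^2\Delta^2$ and $2n^2\Delta^2$. Whittle's inequalities give $\|Q_S\|_4\leq Cn\Delta$, so by H\"older's inequality
\[
cn\Delta\leq E|Q_S|\leq\sqrt2\,n\Delta .
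\]
Since the distance equals $\frac12E|f_S(Y_S)-1|$, Proposition~\ref{p:small} proves the expansion and the upper bound when $\Delta\leq\frac14$ and $n\geq n_0$. In the other cases $\Delta$ is bounded below and both are trivial.

The expansion gives the lower bound when $\Delta\leq\Delta_0$, for a small absolute constant $\Delta_0$. Deleting a cell cannot increase the distance, and it changes $\Delta$ by at most $\sqrt2/n$. So if $\Delta>\Delta_0$ and $n$ is large, we may pass to a subset with $\Delta\in[\Delta_0/2,\Delta_0]$. For the finitely many remaining $n$, the distance is at least $P(Y_{11}>n)=\ee^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
For a single cell, $\Delta^2=2/n^2$ and $Q_S=2L_2(Y_{11})$. So the theorem holds with $\kappa=E|L_2(Y_{11})|$. The function $L_2(x)\ee^{-x}$ has antiderivative $(x-x^2/2)\ee^{-x}$ and changes sign at $2\pm\sqrt2$, which gives the stated value.
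\end{proof}

\subsection{The critical window}
Call $S$ \emph{$L$-admissible} if $\Delta\leq L$ and $\max d_v\leq(1-1/L)n$. In the next two lemmas $L>1$ is fixed and the estimates are uniform over such sets. Note that $|S|\leq Ln^{3/2}$.

\begin{lemma}\label{l:spec}
If $S$ is $L$-admissible and $n$ is large, then $\|M\|\leq1-1/(2L)$ and
\[
\dtv\big(N(0,I-\Pi_S),N(0,I)\big)=\mathsf D(S)+o(1).
\]
\end{lemma}

\begin{proof}
Let $A$ be the $2n\times|S|$ incidence matrix of lines and cells of $S$. Then
\[
\|\Pi_S-A^TA/n\|_{\hs}=\frac{|S|}{n^2},\qquad\|AA^T/n-\operatorname{diag}(d_v/n)\|_{\hs}=\frac{\sqrt{2|S|}}n .
\]
By the Hoffman--Wielandt inequality, the ordered lists of eigenvalues of $\Pi_S$ and of the numbers $d_v/n$, padded with zeros, are at Euclidean distance $O(n^{-1/4})$. This gives the bound on $\|M\|$. By Pinsker's inequality, the two corresponding products of centred Gaussians are within $O(n^{-1/4})$ in total variation, which gives the second claim.
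\end{proof}

Replacing $\phi$ by its Gaussian approximation in~\eqref{e:f} leads to the function
\begin{align*}
F_S(x)&=\int_\cT\prod_{e\in S}\ee^{\ii\theta_e(x_e-1)}\prod_{e\notin S}\ee^{-\theta_e^2/2}\,d\theta\\
&=\det(I-\Pi_S)^{-1/2}\exp\big(-\tfrac12(x-\one)\cdot A_S(x-\one)\big),
\end{align*}
where $A_S=\Pi_S(I-\Pi_S)^{-1}$. This is the likelihood ratio of $N(\one,I-\Pi_S)$ to $N(\one,I)$.

\begin{lemma}\label{l:L2}
If $S$ is $L$-admissible, then $\|f_S-F_S\|_2=o(1)$.
\end{lemma}

\begin{proof}
Put $\psi(\theta)=Z^{-1}\prod_{e\notin S}\phi(\theta_e)-\prod_{e\notin S}\ee^{-\theta_e^2/2}$. By Fubini's theorem,
\begin{equation}\label{e:diff}
\|f_S-F_S\|_2^2=\iint\psi(\theta)\overline{\psi(\theta')}\prod_{e\in S}\phi(\theta_e-\theta_e')\,d\theta\,d\theta'.
\end{equation}
Since $\ee^{-u^2/2}\leq|\phi(u)|$, the integrand is at most a constant times the density of $\varrho_S$ in absolute value.

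Let $\gamma_S=N(0,\Lambda^{-1})$. Its density with respect to $\gamma\otimes\gamma$ is $\det(I-M^2)^{1/2}\ee^{\theta\cdot M\theta'}$. The $q$-th moment of this density is at most $\det(I-q^2M^2)^{-1/2}$, which is bounded for some $q=q(L)>1$. Thus sets of vanishing $\gamma\otimes\gamma$-measure have vanishing $\gamma_S$-measure. By Lemma~\ref{l:mix}(b) they also have vanishing $\varrho_S$-measure.

Under $\gamma$ we have $E\sum_S(\theta_e^4+|\theta_e|^5)=O(|S|/n^2)\to0$ and
\[
E\Big(\sum_{e\in S}\theta_e^3\Big)^2=\sum_{e,e'\in S}\big(9\Pi_{ee}\Pi_{e'e'}\Pi_{ee'}+6\Pi_{ee'}^3\big)\leq C\Big(\frac{|S|}{n^2}+\frac{\Delta^2}n\Big)\to0 .
\]
The same holds for $\theta-\theta'$ under $\gamma\otimes\gamma$. Inserting~\eqref{e:logphi} and~\eqref{e:Phi} into~\eqref{e:diff}, and discarding the exceptional set, we get
\[
\|f_S-F_S\|_2^2=\det(I-M^2)^{-1/2}E_{\gamma_S}\big[\chi(\theta)\overline{\chi(\theta')}\big]+o(1),
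\]
where $\chi=Z^{-1}\ee^{3-\ii\cC}-1$. The function $\chi$ is bounded, and $E_\gamma\chi\to0$ by Lemma~\ref{l:Z}.

Under $\gamma_S$ we can write $\theta=\zeta+w$, where $w=M\theta'$ and $\zeta\sim\gamma$ is independent of $\theta'\sim N(0,(I-M^2)^{-1})$. It suffices to show that
\[
\cC(\zeta+w)-\cC(\zeta)=\sum_e\big(\zeta_e^2w_e+\zeta_ew_e^2+\tfrac13w_e^3\big)=o_P(1),
\]
since then $\chi(\theta)$ may be replaced by $\chi(\zeta)$ and the expectation factorizes.

We have $E|w|^2=O(1)$. All $\zeta_e$ and $w_e$ are centred Gaussians of variance $O(1/n)$, so their maximum modulus is $o_P(1)$. This handles the last two terms. Given $\theta'$, the sum $\sum\zeta_e^2w_e$ has variance $2\sum w_ew_{e'}\Pi_{ee'}^2\leq4|w|^2/n$. Its conditional mean is
\[
\frac{2n-1}{n^2}\,\one\cdot M\theta'=\frac{2n-1}{n^2}\sum_{e\in S}\theta_e',
\]
which has second moment $O(|S|/n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:window}]
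First let $S$ be $L$-admissible. By Lemma~\ref{l:L2},
\[
\dtv(\xi_S,Y_S)=E(1-F_S(Y_S))_++o(1).
\]
The right side is the expectation of a bounded Lipschitz function of the quadratic form $(Y_S-\one)\cdot A_S(Y_S-\one)$. We claim that $Y_S$ may be replaced by a $N(\one,I)$ vector.

We have $\|A_S\|_{\hs}=O(1)$, and both $A_S$ and $A_S^2$ are $\preceq C\Pi_S$. Hence $(A_S)_{ee}$ and $\sum_{e'}(A_S)_{ee'}^2$ are $O(1/n)$. For either law, the diagonal part of the form has mean $\tr A_S$ and variance $O(|S|/n^2)\to0$. The off-diagonal part is multilinear, with bounded variance and all influences $O(1/n)$. The invariance principle~\cite{Rotar,MOO} applies to multilinear forms of bounded degree and variance, with vanishing maximal influence, in independent standardized variables with bounded third moments. It says that passing to Gaussian variables changes the expectations of bounded Lipschitz functions by $o(1)$. This proves the claim, and Lemma~\ref{l:spec} gives $\dtv(\xi_S,Y_S)=\mathsf D(S)+o(1)$.

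Now suppose $S$ is not $L$-admissible. Delete cells one at a time until it first becomes so, and call the result $S'$. Then $\Delta(S')\geq L-\sqrt2/n$, or some line contains at least $(1-1/L)n-1$ cells of $S'$. The Hellinger affinity of $N(0,1-x)$ and $N(0,1)$ is
\[
\Big(1-\frac{x^2}{(2-x)^2}\Big)^{1/4}\leq\min\big\{\ee^{-x^2/16},\sqrt2\,(1-x)^{1/4}\big\}.
\]
Affinities multiply over coordinates and bound $1-\dtv$ from above. So $\mathsf D(S')\geq1-\epsilon_L-o(1)$, where $\epsilon_L\to0$ as $L\to\infty$.

Both $\dtv(\xi_S,Y_S)$ and $\mathsf D(S)$ increase with $S$. For the latter, note that a step of the Ornstein--Uhlenbeck process fixes $N(0,1)$ and sends $N(0,1-x)$ to $N(0,1-rx)$, for any prescribed $r\in[0,1]$. By the admissible case applied to $S'$, both quantities lie in $[1-\epsilon_L-o(1),1]$. Letting $L\to\infty$ proves the first assertion.

For a $k\times k$ block, $\mathsf D(S)$ compares $N(0,1-k/n)^{\otimes2k}$ with $N(0,1)^{\otimes2k}$. If $\lambda<\infty$, the log-likelihood ratio converges in law under the second measure to $N(-\lambda^3/2,\lambda^3)$, which gives the stated limit. If $\lambda=\infty$, the affinity tends to zero.
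\end{proof}

\section{The Whole Matrix}\label{s:whole}

Let $\nu$ be the law of $X$ and $\sigma$ the law of $\Sk(Y)$. Let $J$ be the matrix with all entries $1/n$. To a matrix $X\in\mn$ we attach
\[
B=X-J,\qquad m=\tfrac12\|B\|_{\hs}^2,\qquad\tau=n\tr(BB^T)^2,\qquad T=\frac1n\sum_eL_2(\xi_e).
\]
Since $(x-1)^2=2L_2(x)+2x-1$, we have $m=\frac12+T/n$.

\subsection{The density of the scaled matrix}
The following formula is a case of one in~\cite{CSBZ}. We include a short proof. Let $\alpha$ have density proportional to $\prod\alpha_i^{n-1}$ on $\{\alpha\in(0,\infty)^n:\sum\alpha_i=n\}$.

\begin{lemma}\label{l:skdensity}
There is a constant $c_n$ such that $d\sigma/d\nu=c_nH$, where
\[
H(X)=\det(I-BB^T)\;E_\alpha\prod_j(X^T\alpha)_j^{-n}.
\]
\end{lemma}

\begin{proof}
By Sinkhorn's theorem, $(\xi,\theta)\mapsto(\xi_e\ee^{\theta_e})_e$ is a bijection from pairs consisting of a positive $\xi\in n\mn$ and $\theta\in\cT$ onto the positive matrices. Its Jacobian is $\ee^{\sum\theta_e}$ times the determinant of the quadratic form $\sum\xi_e\vartheta_e^2$ in $\vartheta\in\cT$. For $\vartheta_{ij}=r+s_i+t_j$ with $\sum s_i=\sum t_j=0$, this form equals $|\vartheta|^2+2n\,s\cdot Bt$, and $|\vartheta|^2=n^2r^2+n|s|^2+n|t|^2$. So the determinant is $\det(I-BB^T)$.

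It remains to integrate $\exp(\sum\theta_e-\sum\xi_e\ee^{\theta_e})$ over $\cT$. Write $\ee^{\theta_{ij}}=\alpha_i\beta_j/n$ with $\sum\alpha_i=n$. Then $d\theta$ is proportional to $d\alpha\,d\beta/(\prod\alpha_i\prod\beta_j)$, so the integral is proportional to
\[
\iint\prod_i\alpha_i^{n-1}\prod_j\beta_j^{n-1}\ee^{-\beta_j(X^T\alpha)_j}\,d\beta\,d\alpha .
\]
Integrating out $\beta$ gives the formula.
\end{proof}

Fix $\delta=1/10$ and $\epsilon=n^{-1/2+\delta}$. The \emph{Dobrushin coefficient} of a stochastic matrix is the largest total variation distance between two of its rows. Let $\cG$ be the set of positive $X\in\mn$ with Dobrushin coefficient at most $\frac23$ and with
\[
\max X_{ij}\leq n^{-1+\delta},\qquad m\leq1,\qquad\tau\leq n^\delta .
\]

\begin{proposition}\label{p:H}
Uniformly on $\cG$,
\[
\log H=-m-\frac{\tau}{4n}+O(n^{-3/2+4\delta}).
\]
\end{proposition}

\begin{proof}
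Since $\|B\|^4\leq\tau/n\to0$,
\begin{equation}\label{e:logdet}
\log\det(I-BB^T)=-2m-\frac\tau{2n}+O\big((\tau/n)^{3/2}\big).
\end{equation}
Put $w=X^T\alpha-\one=B^T(\alpha-\one)$ and
\[
U=-n\sum_j\log(1+w_j),\qquad U_0=-n\sum_i\log\alpha_i,\qquad V=\frac n2|w|^2.
\]
We must estimate $E\ee^U$.

\emph{Localization.} The numbers $U_0/n^2$ and $U/n^2$ are the relative entropies of the uniform distribution with respect to $\alpha/n$ and $X^T\alpha/n$. A stochastic matrix contracts relative entropy by a factor at most its Dobrushin coefficient~\cite{Cohen}, and $X$ fixes the uniform distribution. Hence $0\leq U\leq\frac23U_0$. By Stirling's formula,
\[
E\ee^{3U_0/4}=n^{-3n^2/4}\,\frac{\Gamma(n^2)\,\Gamma(n/4)^n}{\Gamma(n)^n\,\Gamma(n^2/4)}=O(2^n).
\]
So the convex set $\Omega=\{U_0\leq24n\}$ satisfies
\[
P(\Omega^c)\leq E[\ee^U;\Omega^c]\leq\ee^{-2n}E\ee^{3U_0/4}=O(\ee^{-n}).
\]
Write $E_\Omega$ for expectation conditional on $\Omega$. Since $|w_j|\leq n$, this conditioning changes the moments of $w$ and $V$ by exponentially small amounts.

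On $\Omega$ we have $\sum(\alpha_i-1-\log\alpha_i)\leq24$, and so $|\alpha-\one|\leq C$. The columns of $B$ have norm at most $\epsilon$, so $|w_j|\leq C\epsilon$. As $\sum w_j=0$, on $\Omega$ we get
\begin{equation}\label{e:UV}
U=V-\frac n3\sum w_j^3+O\Big(n\sum w_j^4\Big)\leq2V.
\end{equation}

\emph{Exponential moments.} Given $\Omega$, the vector $\alpha$ has mean $\one$ by symmetry, and its log-density has Hessian $\preceq-cnI$. The Brascamp--Lieb inequality~\cite{BL} bounds the covariance of such a law, and of each of its exponential tilts, by $I/(cn)$. Hence
\[
E_\Omega\ee^{t\cdot(\alpha-\one)}\leq\ee^{C|t|^2/n}\qquad\text{for all }t\in\R^n .
\]
Therefore $w_j$ has conditional $L^p$ norm $O(n^{-1+\delta})$ for each $p$, and by~\eqref{e:UV}, $U-V$ has conditional $L^p$ norm $O(n^{-1+3\delta})$. Moreover, with $g$ an independent standard Gaussian vector,
\begin{equation}\label{e:expU}
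E_\Omega\ee^{2U}\leq E_\Omega\ee^{2n|w|^2}=E_gE_\Omega\ee^{2\sqrt n\,(Bg)\cdot(\alpha-\one)}\leq E_g\ee^{C|Bg|^2}=O(1),
\end{equation}
because $\|B\|\to0$ and $\|B\|_{\hs}^2\leq2$.

\emph{Low moments.} Write $\alpha=G/\bar G$, where the $G_i$ are independent gamma variables of shape $n$ and mean $1$. Their average $\bar G$ is independent of $\alpha$, and $\bar Gw=B^T(G-\one)$. Hence
\[
Ew_j^3=\frac{2\sum_iB_{ij}^3}{n^2E\bar G^3}=O(n^{-4+3\delta}),
\]
and~\eqref{e:UV} gives $E_\Omega(U-V)=O(n^{-2+4\delta})$.

The variables $\sqrt n(G_i-1)$ have variance $1$, fourth cumulant $6/n$ and bounded moments. So the quadratic form $V'=\bar G^2V=\frac n2|B^T(G-\one)|^2$ satisfies
\[
EV'=m,\qquad\Var V'=\frac\tau{2n}\big(1+O(1/n)\big),\qquad\|V'-m\|_p=O\big((\tau/n)^{1/2}\big).
\]
Also $EV=m/(1+n^{-2})$ and $\|V-V'\|_p=\|V'(\bar G^{-2}-1)\|_p=O(1/n)$. Combining these estimates,
\begin{gather*}
E_\Omega(U-m)=O(n^{-2+4\delta}),\qquad E_\Omega(U-m)^2=\frac\tau{2n}+O(n^{-3/2+4\delta}),\\
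E_\Omega(U-m)^6=O(n^{-3+3\delta}).
\end{gather*}
Now use $|\ee^x-1-x-x^2/2|\leq|x|^3(1+\ee^x)$, Cauchy--Schwarz and~\eqref{e:expU}. They give
\[
\log E\ee^U=m+\frac\tau{4n}+O(n^{-3/2+4\delta}),
\]
and adding~\eqref{e:logdet} completes the proof.
\end{proof}

\subsection{Typical matrices}
Say that an event holds \emph{with overwhelming probability} if it fails with probability $O(n^{-p})$ for every $p$.

\begin{lemma}\label{l:typX}
With overwhelming probability $X\in\cG$. Under $\nu$, the variable $\tau$ is bounded in every $L^p$, and all moments of $T$ converge to those of $N(-2,1)$.
\end{lemma}

\begin{proof}
Let $S$ be a $2\times l$ block with $l\leq\lceil n/2\rceil$. Then $\|M\|\leq\frac23$ by~\eqref{e:op}, and $\tr M\leq2|S|/n=O(1)$. So $f_S\leq C$ by Lemma~\ref{l:density}. Split a pair of rows $i\neq i'$ into two such blocks and apply Whittle's inequality. For each function $F$ of polynomial growth and each $p$, this gives
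\[
\Big\|\sum_j\big(F(\xi_{ij},\xi_{i'j})-EF(Y_{11},Y_{21})\big)\Big\|_p=O(\sqrt n).
\]
Take $F(x,y)$ to be $|x-y|$, $(x-1)^2$ and $(x-1)(y-1)$, which have means $1$, $1$ and $0$. The last two choices show that
\[
\tau=n^{-3}\sum_{i,i'}\Big(\sum_j(\xi_{ij}-1)(\xi_{i'j}-1)\Big)^2
\]
is bounded in every $L^p$. Each $\xi_e$ also has bounded moments. Markov's inequality and a union bound now show that $X\in\cG$ with overwhelming probability.

For the last claim, let $\mathsf E_\theta$ denote integration against the complex product measure $\prod_e(1-\ii\theta_e)\ee^{-(1-\ii\theta_e)x_e}dx_e$. Each factor has total mass $1$, and $\mathsf E_\theta L_k(x_e)=z_e^k$. Every term in the expansion of $T^k$ involves at most $k$ cells, so~\eqref{e:laguerre} gives $ET^k=\br{\mathsf E_\theta T^k}$.

By the product structure, $\mathsf E_\theta T^k$ is the usual polynomial in the cumulants $\kappa_r=n^{-r}\sum_eP_r(z_e)$, $r\leq k$. Here the $P_r$ are fixed polynomials, with $P_1(z)=z^2$ and $P_2(0)=1$. Since $|z_e|\leq\min\{1,|\theta_e|\}$, in every $L^p(\varrho)$ we have $\kappa_2\to1$ and $\kappa_r\to0$ for $r\geq3$. Finally,
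\[
\kappa_1=-\frac{|\theta|^2}n+O\Big(\frac1n\sum_e|\theta_e|^3\Big)
\]
is bounded in every $L^p(\varrho)$ and tends to $-2$ in $\gamma$-probability. By Lemma~\ref{l:mix}(b) it tends to $-2$ in every $L^p(\varrho)$. As $\br1=1$, the claim follows.
\end{proof}

\begin{lemma}\label{l:typY}
With overwhelming probability, $\Sk(Y)\in\cG$ and
\[
n\Sk(Y)_{ij}=a_iY_{ij}b_j\qquad\text{with all }a_i,b_j=1+O(\epsilon).
\]
Moreover $\tau\to2$ in $\sigma$-probability.
\end{lemma}

\begin{proof}
Put $\bar Y=Y-\one$ and $\tau_0=n^{-3}\tr(\bar Y\bar Y^T)^2$. As in the previous proof, the following hold with overwhelming probability. Over every row or column, the averages of $Y_e$ and $\bar Y_e^2$ are $1+O(\epsilon)$. The average absolute difference between two distinct rows, or two distinct columns, is $1+O(\epsilon)$. Finally, $\max Y_e$ and $\tau_0$ are at most $n^\delta/2$.

On this event the matrix $P$ obtained by normalizing the rows of $Y$ has Dobrushin coefficient at most $\frac35$, and $1/a_i=(1+O(\epsilon))(Pb)_i$. Write $\omega(b)=\max b_j/\min b_j-1$. Since $\omega(Pb)\leq\frac35\omega(b)$,
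\[
\omega(a)\leq C\epsilon+\tfrac35(1+C\epsilon)\,\omega(b).
\]
The same holds with $a$ and $b$ exchanged, so both $\omega(a)$ and $\omega(b)$ are $O(\epsilon)$. Normalizing $a_1=1$ gives $a_i,b_j=1+O(\epsilon)$.

It follows that $\|B-\bar Y/n\|_{\hs}=O(\epsilon)$, where $B=\Sk(Y)-J$. The Schatten $4$-norm is at most the Hilbert--Schmidt norm, so $\tau^{1/4}=\tau_0^{1/4}+O(n^{1/4}\epsilon)$. All the conditions defining $\cG$ follow. Lastly, $\tau_0$ converges in probability to $2$, the second moment of the Marchenko--Pastur law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:whole}]
Both $\nu(\cG^c)$ and $\sigma(\cG^c)$ are $o(1/n)$. By Proposition~\ref{p:H}, $\log H$ is bounded on $\cG$. Hence $c_n$ is bounded above and below, and $\nu$ and $\sigma$ are comparable on $\cG$. So $\tau\to2$ also in $\nu$-probability, and therefore in $L^2(\nu)$ by Lemma~\ref{l:typX}.

Since $m=\frac12+T/n$ and $-\frac32+4\delta<-1$, on $\cG$ we have
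\[
\log H=-\frac12+\frac3{2n}-\frac{T+2}n+r,\qquad E_\nu[r^2;\cG]=o(n^{-2}).
\]
As $\log H$ is bounded on $\cG$ and $ET^2=O(1)$, exponentiating gives
\[
H=\ee^{-1/2+3/(2n)}\Big(1-\frac{T+2}n+r'\Big),\qquad E_\nu[|r'|;\cG]=o(1/n).
\]
Integrating over $\cG$ and using $E_\nu[T+2;\cG]\to0$, we find
\begin{equation}\label{e:cn}
c_n=\exp\Big(\frac12-\frac3{2n}+o(1/n)\Big).
\end{equation}
Consequently
\[
\dtv(\sigma,\nu)=\frac12E_\nu|c_nH-1|=\frac{E_\nu|T+2|+o(1)}{2n}.
\]
By Lemma~\ref{l:typX}, $E_\nu|T+2|\to\sqrt{2/\pi}$.
\end{proof}

The proof also refines the volume formula. Since $H(J)=1$, the constant $c_n$ is the volume in~\eqref{e:CM} times the Lebesgue density of $\sigma$ at $J$. That density is $n^{n^2-1}\Gamma(n)^{2n}/\Gamma(n^2)$ by~\cite{CSBZ}. So~\eqref{e:cn} and Stirling's formula recover~\eqref{e:CM}, and show that its error term $o(1)$ equals $-3/(2n)+o(1/n)$.

\section{Extreme Entries and Eigenvalues}\label{s:extreme}

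We use the following facts about $A=(Y-\one)/\sqrt n$, whose entries are i.i.d.\ and centred, with variance $1/n$ and finite fourth moment. Its singular values follow the quarter-circle law on $[0,2]$ in the limit. For fixed $k\geq1$ we have $\|A^k\|\leq k+1+o_P(1)$ by Bai and Yin~\cite{BY}. Also $u\cdot A^ku=o_P(1)$ for deterministic unit vectors $u$, by Tao~\cite[Lemma 2.3]{Tao}.

\begin{proof}[Proof of Theorem~\ref{t:extreme}]
Let $t=2\log n+x$ and fix $r\geq1$. By~\eqref{e:f} and~\eqref{e:crude}, uniformly over sets $S$ of $r$ cells,
\[
P(\xi_e>t\text{ for all }e\in S)=\ee^{-rt}\Big\langle\exp\Big(\ii t\sum_{e\in S}\theta_e\Big)\Big\rangle=\ee^{-rt}\big(1+O(t/\sqrt n)\big).
\]
So the $r$-th factorial moment of $\#\{e:\xi_e>t\}$ tends to $\ee^{-rx}$. This count is therefore asymptotically Poisson with mean $\ee^{-x}$, which proves the first claim.

The numbers $s_2(X)$ and $|\lambda_2(X)|$ are the norm and the spectral radius of $B$. By Theorem~\ref{t:whole} we may replace $X$ by $\Sk(Y)$. Put $P_0=I-J$, and let $D_a,D_b$ be the diagonal matrices with entries $a_i,b_j$ from Lemma~\ref{l:typY}. Then
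\[
\sqrt n\,B=P_0D_aAD_bP_0+n^{-1/2}(P_0a)(P_0b)^T.
\]
The last term has norm $O(\sqrt n\,\epsilon^2)=o(1)$, so $\|\sqrt n\,B-P_0AP_0\|=o_P(1)$. The matrix $P_0AP_0$ has norm at most $2+o_P(1)$. It differs from $A$ by a matrix of rank at most two, so the quarter-circle law gives the matching lower bound. Thus $\sqrt n\,s_2(X)\to2$.

For the spectral radius, fix $k$ and expand the $k-1$ inner factors $P_0=I-J$ in $(P_0AP_0)^k=P_0AP_0A\cdots AP_0$. A term with two or more factors $J$ contains some $JA^lJ$ with $l\geq1$, and so has norm $o_P(1)$. Each of the other $k$ terms has norm at most $(k+1)^2+o_P(1)$. Hence $\|(\sqrt n\,B)^k\|\leq(k+1)^3+o_P(1)$, and
\[
\sqrt n\,|\lambda_2(X)|\leq(k+1)^{3/k}+o_P(1).
\]
Letting $k\to\infty$ gives the upper bound. The lower bound follows from Nguyen's theorem~\cite{Ng} that the empirical spectral distribution of $\sqrt n\,B$ converges to the uniform law on the unit disc.
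\end{proof}

\end{document}
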